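\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[top=25mm, bottom=25mm, left=25mm, right=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\newcommand{\eps}{\varepsilon}

\begin{document}
\sloppy

\title[Factorization norms and degree boundedness]{A short proof that graphs of bounded factorization norm are degree bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tomon proved that every Boolean matrix of bounded $\gamma_2$-norm and large average degree contains a large all-ones submatrix. We give a short, self-contained proof, based on one application of H\"older's inequality to the singular values of the matrix with normalized columns.
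\begin{itemize}
\item We show directly that an $m\times n$ Boolean matrix $M$ with $\gamma_2(M)\leq\gamma$ and no $t\times t$ all-ones submatrix has $O_{\gamma,t}(m+n)$ one entries. A separate short argument improves this to $2^{O(\gamma^3)}t(m+n)$.
\item The same inequality shows in a few lines that a four cycle-free Boolean matrix of degeneracy $d$ has $\gamma_2$-norm at least $\sqrt{d/2}$. This is Tomon's sharp bound, with an explicit constant.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

For a real matrix $X$, write $\|X\|_{\row}$ and $\|X\|_{\col}$ for the largest Euclidean length of a row and of a column of $X$, respectively. The \emph{$\gamma_2$-norm}, also called the \emph{max-norm}, of a real matrix $M$ is
$$\gamma_2(M)=\min_{M=UV}\|U\|_{\row}\|V\|_{\col}.$$
It is a standard tool in communication complexity \cite{LS} and in discrepancy theory \cite{MNT}. The purpose of this paper is to give a simple proof of the Zarankiewicz type theorem of Tomon \cite{T} for this norm.

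\subsection{Matrices of bounded max-norm}

Hambardzumyan, Hatami, and Hatami \cite{HHH} conjectured that a Boolean (that is, zero-one) matrix of bounded $\gamma_2$-norm is a signed sum of boundedly many Boolean matrices of $\gamma_2$-norm 1. Tomon settled the case of matrices without large all-ones submatrices by showing that these are sparse. In the language of graph theory, graphs of bounded $\gamma_2$-norm are \emph{degree bounded}.

\begin{theorem}[Theorem 1.2 in \cite{T}]\label{thm:degree}
For every $\gamma>0$ and integer $t\geq 2$, there is a number $d(\gamma,t)$ with the following property. If an $m\times n$ Boolean matrix $M$ satisfies $\gamma_2(M)\leq \gamma$ and has no $t\times t$ all-ones submatrix, then $M$ has at most $d(\gamma,t)(m+n)$ one entries.
\end{theorem}

For $t=2$, he determined the $\gamma_2$-norm up to a constant factor. Call a Boolean matrix \emph{four cycle-free} if it has no $2\times 2$ all-ones submatrix. The \emph{degeneracy} of a Boolean matrix is the largest $d$ for which some submatrix has at least $d$ one entries in each of its rows and columns. The next theorem is Theorem 1.4 in \cite{T}, where the constant in the lower bound is not specified.

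\begin{theorem}\label{thm:C4}
If $M$ is a four cycle-free Boolean matrix of degeneracy $d$, then
$$\sqrt{d/2}\leq\gamma_2(M)\leq 2\sqrt{d}.$$
\end{theorem}

We derive each of these theorems directly from one inequality, Lemma \ref{lemma:holder}. Our proof of Theorem \ref{thm:degree} gives $d(\gamma,t)=t(32\gamma^2)^{t+1}$. By changing only its last step, we also get a bound that is linear in $t$.

\begin{theorem}\label{thm:linear}
For $\gamma\geq 1$, Theorem \ref{thm:degree} holds with $d(\gamma,t)=2^{O(\gamma^3)}t$.
\end{theorem}

\subsection{Earlier proofs}

In \cite{T}, Theorem \ref{thm:C4} is proved first. One passes to a submatrix that is nearly regular on one side, splits the other side into classes according to the degrees, estimates the spectrum of each class, and combines the estimates using the Cauchy interlacing theorem. Theorem \ref{thm:degree} then follows with $d(\gamma,t)=t^{O(\gamma^8)}$ from a difficult theorem of Gir\~ao and Hunter \cite{GH} on induced four cycle-free subgraphs.

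Balla, Hambardzumyan, and Tomon \cite{BHT} proved that Boolean matrices of bounded $\gamma_2$-norm contain all-ones or all-zeros submatrices of linear size. Combining this with Theorem \ref{thm:C4} and a theorem of Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST}, they obtained $d(\gamma,t)=O_\gamma(t)$. Goh and Hatami \cite{GoH} gave another proof, with the explicit bound $2^{2^{O(\gamma)}}t$. It uses the main theorem of \cite{BHT} within an induction on three parameters. Finally, Beke, Goh, Hatami, Jaffe, and Naylor \cite{BGHJN} proved the conjecture of \cite{HHH} in full, by an induction on the norm over almost integer valued matrices. With some further work, Theorem \ref{thm:degree} can be deduced from their result as well. We use none of these results.

\subsection{H\"older's inequality}

The closest predecessor of our argument is due to Cheung, Hatami, Hosseini, Nikolov, Pitassi, and Shirley \cite{CHHNPS}. They apply H\"older's inequality to the first, second and fourth moments of the singular values, which shows that a Boolean matrix of small $\gamma_2$-norm has many closed walks of length four. Such estimates, including versions localized at a vertex, are also familiar from the study of graph energy, see e.g.\ \cite{AFJ}.

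This method works well for nearly regular matrices, but a matrix need not have a nearly regular submatrix of large degree. This is the reason for the degree classes in \cite{T}, and for the logarithmic loss in Section 4 of that paper. Weights depending on the degrees already appear in \cite{T}. What we add is the following way of using them: we normalize the columns \emph{before} taking the singular value decomposition, and let the column lengths enter H\"older's inequality as weights. The resulting inequality handles all column degrees at once.

\subsection*{Paper organization}
Section \ref{sect:prelim} contains notation and two standard claims. Theorems \ref{thm:degree} and \ref{thm:C4} are proved in Section \ref{sect:sparse}. Section \ref{sect:dense} is only needed for Theorem \ref{thm:linear}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Linear algebra notation}
We write $\|x\|$ for the Euclidean length of a vector $x$, and $\|X\|_F^2$ for the sum of the squares of the entries of a matrix $X$. If $x_1,x_2,\dots$ are orthonormal, then for all vectors $z_\ell$ and matrices $X$ of suitable size,
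\begin{equation}\label{equ:orth}
\Big\|\sum_\ell x_\ell z_\ell^T\Big\|_F^2=\sum_\ell\|z_\ell\|^2\qquad\mbox{and}\qquad \sum_\ell\|Xx_\ell\|^2\leq \|X\|_F^2.
\end{equation}

\subsection{The max-norm}
The $\gamma_2$-norm is a norm. It is invariant under transposition, and it does not increase when we pass to a submatrix. A nonzero Boolean matrix has $\gamma_2$-norm at least 1, with equality for the all-ones matrix $J$. If $\gamma_2(M)\leq\gamma$, then by rescaling we can write $M=UV$ with $\|U\|_{\row}\leq 1$ and $\|V\|_{\col}\leq\gamma$, or with both quantities at most $\sqrt{\gamma}$.

\subsection{Basic results}
The first claim is the easy half of Theorem \ref{thm:C4}, with the proof from \cite{T}. The second is a form of the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}.

\begin{claim}\label{claim:upper}
A Boolean matrix $M$ of degeneracy $d$ satisfies $\gamma_2(M)\leq 2\sqrt{d}$.
\end{claim}

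\begin{proof}
Repeatedly remove a row or column with at most $d$ remaining one entries. This gives $M=M_1+M_2$, where $M_1$ collects the ones removed with a row, and $M_2$ those removed with a column. The factorizations $M_1I$ and $IM_2$ show that both terms have $\gamma_2$-norm at most $\sqrt d$.
\end{proof}

\begin{claim}\label{claim:KST}
Let $0<\alpha\leq 1$, and let $M$ be a Boolean matrix with at least $t(2/\alpha)^t$ rows and at least $t(2/\alpha)^t$ columns. If at least an $\alpha$ fraction of each column consists of ones, then $M$ contains a $t\times t$ all-ones submatrix.
\end{claim}

\begin{proof}
Choose $t$ distinct rows at random from the $m\geq 2t/\alpha$ rows. A given column has ones in all of them with probability at least $((\alpha m-t)/m)^t\geq(\alpha/2)^t$. So the expected number of such columns is at least $t$.
\end{proof}

\section{Sparse matrices}\label{sect:sparse}

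In this section, we prove Theorems \ref{thm:degree} and \ref{thm:C4}. We start with the key inequality, which says that the columns of a matrix with an economical factorization are correlated.

\begin{lemma}\label{lemma:holder}
Let $A=UV$ be a real matrix with no zero column, and let $G=A^TA$. Then
$$S(A):=\sum_{j,k}\frac{G(j,k)^2}{G(k,k)}\geq \frac{\|A\|_F^4}{\|U\|_F^2\,\|V\|_{\col}^2}.$$
\end{lemma}

\begin{proof}
Let $D$ be the diagonal matrix of the column lengths of $A$, so $D(k,k)^2=G(k,k)$. Take a singular value decomposition $AD^{-1}=\sum_\ell\sigma_\ell x_\ell y_\ell^T$, and set $w_\ell=\|Dy_\ell\|^2$. Then
$$A=\sum_\ell\sigma_\ell x_\ell(Dy_\ell)^T\qquad\mbox{and}\qquad D^{-1}G=(AD^{-1})^TA=\sum_\ell\sigma_\ell^2y_\ell(Dy_\ell)^T.$$
Hence, by (\ref{equ:orth}),
$$\sum_\ell w_\ell\sigma_\ell^2=\|A\|_F^2\qquad\mbox{and}\qquad\sum_\ell w_\ell\sigma_\ell^4=\|D^{-1}G\|_F^2=S(A).$$
Also, $w_\ell\sigma_\ell=\langle A^Tx_\ell,Dy_\ell\rangle=\langle U^Tx_\ell,VDy_\ell\rangle$. So the Cauchy--Schwarz inequality and (\ref{equ:orth}) give
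$$\sum_\ell w_\ell\sigma_\ell\leq\|U\|_F\|VD\|_F\leq \|U\|_F\|V\|_{\col}\|A\|_F.$$
The lemma follows by substituting these into H\"older's inequality
$$\Big(\sum_\ell w_\ell\sigma_\ell^2\Big)^3\leq\Big(\sum_\ell w_\ell\sigma_\ell\Big)^2\Big(\sum_\ell w_\ell\sigma_\ell^4\Big).\qedhere$$
\end{proof}

For four cycle-free matrices, it is enough to apply the lemma with the rows scaled to unit length.

\begin{proof}[Proof of Theorem \ref{thm:C4}]
By Claim \ref{claim:upper}, only the lower bound remains, and we may assume $d\geq 1$. After passing to a submatrix and possibly transposing, $M$ is an $m\times n$ matrix with $m\geq n$ and at least $d$ ones in each row and column. Let $\gamma=\gamma_2(M)$, let $d_i$ be the number of ones in row $i$, and set $A(i,j)=M(i,j)/\sqrt{d_i}$. Then $\|A\|_F^2=m$. Scaling the rows of an optimal factorization of $M$, we get $A=UV$ with $\|U\|_F^2\leq\sum_i 1/d_i\leq m/d$ and $\|V\|_{\col}\leq\gamma$. Thus, $S(A)\geq dm/\gamma^2$ by Lemma \ref{lemma:holder}.

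On the other hand, let $G=A^TA$. Two distinct columns of $M$ have a common one in at most one row, so for every $k$,
$$\sum_{j\neq k}G(j,k)^2=\sum_{i:M(i,k)=1}\frac{d_i-1}{d_i^2}\leq\sum_{i:M(i,k)=1}\frac{1}{d_i}= G(k,k).$$
Therefore, $S(A)\leq\sum_k(G(k,k)+1)=m+n\leq 2m$, and $\gamma^2\geq d/2$.
\end{proof}

For general matrices, Lemma \ref{lemma:holder} produces a dense submatrix within the neighbourhood of one column. The deletion of heavy rows and the final count below are standard, and similar steps appear in \cite{T}.

\begin{lemma}\label{lemma:dense}
Let $M$ be an $m\times n$ Boolean matrix with at least $d(m+n)>0$ one entries and $\gamma_2(M)\leq\gamma$, and let $\alpha=1/(16\gamma^2)$. Then $M$ or $M^T$ has a submatrix with at least $\alpha d$ rows and at least $\alpha d$ columns, in which at least an $\alpha$ fraction of each column consists of ones.
\end{lemma}

\begin{proof}
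Replace $M$ by a submatrix maximizing the ratio of the number of ones to the number of rows plus columns, and increase $d$ to this ratio. By maximality, every row and column has at least $d$ ones. Transposing if necessary, assume $m\geq n$. There are at most $2dm$ ones, so at most half of the rows have more than $4d$ ones. Delete these rows, and then delete all zero columns. If the resulting matrix $A$ has size $m'\times n'$ and has $f$ one entries, then
$$f\geq dm'\geq dn'/2.$$
Write $A=UV$ with $\|U\|_{\row}\leq 1$ and $\|V\|_{\col}\leq\gamma$. Then $\|U\|_F^2\leq m'\leq f/d$, so Lemma \ref{lemma:holder} gives
\begin{equation}\label{equ:lower}
S(A)\geq df/\gamma^2=16\alpha df.
\end{equation}

Suppose that the desired submatrix does not exist. Fix a column $k$ of $A$, and let $R$ be the set of rows with a one in this column. With $G=A^TA$, the entry $G(j,k)$ counts the ones of column $j$ in $R$. So $G(j,k)\leq G(k,k)=|R|$ and $\sum_jG(j,k)\leq 4d|R|$. Let $C=\{j:G(j,k)\geq\alpha|R|\}$. As $A[R\times C]$ is not the desired submatrix, we have $|R|<\alpha d$ or $|C|<\alpha d$. Accordingly,
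$$\sum_j\frac{G(j,k)^2}{G(k,k)}\leq 4d|R|\leq 4\alpha d^2\qquad\mbox{or}\qquad \sum_j\frac{G(j,k)^2}{G(k,k)}\leq |C||R|+\alpha\cdot 4d|R|\leq 5\alpha d|R|.$$
Summing over $k$, we get $S(A)\leq 4\alpha d^2n'+5\alpha df\leq 13\alpha df$, contradicting (\ref{equ:lower}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Let $d=t(32\gamma^2)^{t+1}$ and $\alpha=1/(16\gamma^2)$, so that $\alpha d\geq t(2/\alpha)^t$. If $M$ has more than $d(m+n)$ ones, then $\gamma\geq 1$, and the submatrix given by Lemma \ref{lemma:dense} contains a $t\times t$ all-ones submatrix by Claim \ref{claim:KST}.
\end{proof}

\section{Dense matrices}\label{sect:dense}

In this section, we prove Theorem \ref{thm:linear}. For this, we replace Claim \ref{claim:KST} by the fact that a dense matrix of small $\gamma_2$-norm has an all-ones submatrix of linear size. This is essentially the main theorem of \cite{BHT}. We include a short proof, which keeps their two stages: first the zeros are made rare, and then they are removed. For the first stage, we use hyperplane rounding as in the work of Rothvoss \cite{R} on the log-rank conjecture.

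\begin{lemma}\label{lemma:rounding}
Let $0<\alpha,\eps\leq 1/2$, and let $M$ be an $m\times n$ Boolean matrix with at least $\alpha mn$ one entries and $\gamma_2(M)\leq\gamma$. Then $M$ has a submatrix with at least $(\alpha\eps)^{O(\gamma)}mn$ entries, in which at most an $\eps$ fraction of each row and of each column consists of zeros.
\end{lemma}

\begin{proof}
Write $M(i,j)/\gamma=\langle u_i,v_j\rangle$ with vectors of length at most 1. Using one new coordinate for the $u_i$ and another for the $v_j$, we make all of them unit vectors. A uniformly random half-space through the origin contains both $u_i$ and $v_j$ with probability $\frac14+\frac1{2\pi}\arcsin\langle u_i,v_j\rangle$. This equals $\frac14$ if $M(i,j)=0$, and it is at least $\frac14(1+\frac1{2\gamma})$ if $M(i,j)=1$.

Let $L=O(\gamma\log\frac{1}{\alpha\eps})$ be the least integer with $(1+\frac1{2\gamma})^L\geq \frac{2}{\alpha\eps}$. Keep the rows and columns whose vectors lie in each of $L$ independent random half-spaces. Define the \emph{score} of a submatrix as its number of ones minus $1/\eps$ times its number of zeros. The expected score of our random submatrix is at least
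$$4^{-L}\Big(\frac{2}{\alpha\eps}\cdot\alpha mn-\frac{mn}{\eps}\Big)\geq 4^{-L}mn.$$
Hence, a submatrix of maximum score has at least $4^{-L}mn$ entries. By maximality, each of its rows and columns has nonnegative score, so it has the required property.
\end{proof}

The second stage is applied to the complement. The operation of deleting a neighbourhood and projecting, and the final trace inequality, come from \cite{BHT} and are also used in \cite{GoH}. Instead of iterating this operation, we make one extremal choice with exponential weights.

\begin{lemma}\label{lemma:zero}
Let $Z$ be an $m\times n$ Boolean matrix with $\gamma_2(Z)\leq\gamma$, and let $\eta=e^{-4\gamma^2}$. If at most an $\eta/3$ fraction of each row and of each column consists of ones, then $Z$ has an all-zeros submatrix with at least $\eta mn$ entries.
\end{lemma}

\begin{proof}
A \emph{configuration} consists of sets $R\subset[m]$ and $C\subset[n]$, and vectors $u_i,v_j\in\mathbb{R}^{m+n}$ of squared length at most $\gamma$, such that $\langle u_i,v_j\rangle=Z(i,j)$ for $(i,j)\in R\times C$. Given a configuration, set
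$$a_i=e^{-2\gamma\|u_i\|^2},\qquad b_j=e^{-2\gamma\|v_j\|^2},\qquad a=\sum_{i\in R}a_i,\qquad b=\sum_{j\in C}b_j.$$
By compactness, we can choose a configuration maximizing $ab$. There is a configuration with $R=[m]$ and $C=[n]$, so $ab\geq\eta mn$. As all weights are at most 1, this implies $|R||C|\geq\eta mn$, $a\geq\eta m$ and $b\geq\eta n$. We show that $Z[R\times C]=0$.

For $j\in C$, let
$$p_j=\frac1a\sum_{i\in R}a_iZ(i,j)\leq\frac13\qquad\mbox{and}\qquad q_j=\frac1b\sum_{k\in C}b_k\langle v_j,v_k\rangle^2.$$
We claim that $q_j\leq\frac34p_j$. This is clear if $v_j=0$. Otherwise, remove from $R$ the rows $i$ with $Z(i,j)=1$. The remaining $u_i$ are orthogonal to $v_j$, so we get a new configuration by projecting every $v_k$ onto $v_j^\perp$. This multiplies $a$ by $1-p_j$, and it multiplies $b_k$ by
$$\exp\big(2\gamma\langle v_j,v_k\rangle^2/\|v_j\|^2\big)\geq 1+2\langle v_j,v_k\rangle^2.$$
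By maximality, $(1-p_j)(1+2q_j)\leq 1$. Together with $p_j\leq 1/3$, this proves the claim.

Now let $X=\frac1a\sum_{i\in R}a_iu_iu_i^T$ and $Y=\frac1b\sum_{j\in C}b_jv_jv_j^T$. As $Z$ is Boolean,
$$p:=\tr(XY)=\frac1{ab}\sum_{i\in R,\,j\in C}a_ib_jZ(i,j)=\frac1b\sum_{j\in C}b_jp_j.$$
The claim gives $\|Y\|_F^2=\frac1b\sum_j b_jq_j\leq\frac34p$, and by symmetry $\|X\|_F^2\leq\frac34p$. Hence, $p\leq\|X\|_F\|Y\|_F\leq\frac34p$, which forces $p=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Suppose that $M$ has $d(m+n)>0$ ones, and let $\alpha=1/(16\gamma^2)$. By Lemma \ref{lemma:dense}, $M$ has an $m_1\times n_1$ submatrix $M_1$ with $m_1,n_1\geq\alpha d$ and at least $\alpha m_1n_1$ ones. Apply Lemma \ref{lemma:rounding} to $M_1$ with $\eps=\frac13e^{-4(\gamma+1)^2}$ to get a submatrix $M_2$. Then apply Lemma \ref{lemma:zero} to $J-M_2$, whose $\gamma_2$-norm is at most $\gamma+1$. We obtain an all-ones submatrix of $M_1$ with at least $\beta m_1n_1$ entries, where $\beta=2^{-O(\gamma^3)}$. It has at least $\beta m_1$ rows and at least $\beta n_1$ columns, so $\alpha\beta d<t$. Thus, $d\leq 2^{O(\gamma^3)}t$.
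\end{proof}

\section{Concluding remarks}

Let $d(\gamma,t)$ now denote the smallest number for which Theorem \ref{thm:degree} holds. Besides the two bounds above, our lemmas give $d(\gamma,t)\leq(\gamma t)^{O(\gamma)}$ for $\gamma\geq 1$. Indeed, apply Lemma \ref{lemma:dense} and then Lemma \ref{lemma:rounding} with $\eps=1/(2t)$. In the resulting submatrix, any $t$ rows have common ones in at least half of the columns.

In the other direction, a construction in \cite{T} shows that $d(\gamma,t)=\Omega(2^{\gamma}t)$ if $t$ is large with respect to $\gamma$. This leaves the following gap.

\begin{problem}
Is it true that $d(\gamma,t)\leq 2^{O(\gamma)}t$?
\end{problem}

Lemma \ref{lemma:dense} loses only a polynomial factor in $\gamma$. Therefore, it would be enough to improve the factor $\beta$ in the proof of Theorem \ref{thm:linear} to $2^{-O(\gamma)}$.

\end{document}
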